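\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tM}{\widetilde M}
\newcommand{\tg}{\widetilde g}
\newcommand{\tp}{\widetilde p}
\newcommand{\tphi}{\widetilde\phi}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dirichlet spectral data on a closed manifold]
{Dirichlet spectral data on a closed manifold:\\ generic uniqueness and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a closed connected Riemannian manifold from the
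eigenvalues of its Laplacian and the restrictions of orthonormal eigenfunctions
to a subset. Krupchyk, Kurylev and Lassas proved uniqueness when the subset is a
hypersurface bounding two disjoint regions, under a generic spectral condition.
They asked whether the condition can be removed and whether a connected
hypersurface suffices. We prove that, generically, an arbitrarily small piece of a
hypersurface, or even of a curve, suffices. For every metric, so does any set not
covered by finitely many smooth hypersurfaces, and so do the Taylor series of the
eigenfunctions at one point. Without genericity, both questions have negative
answers. In particular, in each dimension $m\ge3$ we construct non-isometric
real-analytic manifolds with the same data on a connected separating hypersurface.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the spectral information needed to identify a smooth closed
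connected Riemannian manifold $(M,g)$ of dimension $m\ge2$. Let
$0=\la_1<\la_2\le\dots$ be the eigenvalues of $-\Delta_g$ and let $\phi_j$ be
corresponding real orthonormal eigenfunctions. The examples of Milnor \cite{Mil}
and Sunada \cite{Sun} show that the eigenvalues alone are not enough, so one has to
observe the eigenfunctions somewhere as well.

For manifolds with boundary this leads to the Gel'fand problem, which was solved by
the boundary control method of Belishev and Kurylev \cite{Bel,BK} together with
Tataru's unique continuation theorem \cite{Tat}, see \cite{KKL}. On a closed
manifold, uniqueness is known when the eigenfunctions are given on an open set,
see \cite{KrKL,HLOS}. Later work deals with stability \cite{BKL}, incomplete spectra
\cite{FK} and non-smooth spaces \cite{HL}. In these later results the observation
set is still open.

Here the observation set is an arbitrary non-empty $E\subset M$. Following
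\cite{KrKL}, we call
\begin{equation}\label{data}
\{E,\ (\la_j,\phi_j|_E)_{j=1}^\infty\}
\end{equation}
the \emph{Dirichlet spectral data} on $E$. A closed connected manifold $(\tM,\tg)$
has the same data if, for some map $\kappa:E\to\tM$ and some choice of orthonormal
eigenbases,
\begin{equation}\label{same}
\la_j=\widetilde\la_j,\qquad \phi_j|_E=\tphi_j\circ\kappa,\qquad j=1,2,\dots
\end{equation}
We say that the data \emph{determine} $(M,g)$ if \eqref{same} always implies that
$\kappa$ extends to an isometry of $(M,g)$ onto $(\tM,\tg)$. No further assumption
is made on $(\tM,\tg)$ or on $\kappa$.

The closest earlier work is that of Krupchyk, Kurylev and Lassas \cite{KrKL}, where
$E=\p S$ is the smooth boundary of an open set. Their Theorem 1.1 gives uniqueness
when the normal derivatives $\p_\nu\phi_j|_E$ are also known. Their Theorem 1.2
gives uniqueness from \eqref{data} alone, provided that $S=S_1\cup S_2$ with
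$\overline{S_1}\cap\overline{S_2}=\emptyset$ and that the Dirichlet spectra of
\begin{equation}\label{five}
\overline{S_1},\quad \overline{S_2},\quad M\setminus S,\quad
M\setminus S_1,\quad M\setminus S_2
\end{equation}
are disjoint, which is a condition of a generic kind. In their Remark 5.3 they ask
whether this condition can be dropped, and whether a connected hypersurface is
enough. We know of no earlier answer to either question.

Our first result is that generic uniqueness needs neither two components, nor a
closed hypersurface, nor codimension one. We use the $C^\infty$ topology on metrics
and on embeddings. Both spaces are Baire, so residual subsets are dense.

\begin{thm}\label{thm1}
Let $\Sigma$ be a compact manifold, with or without boundary, with
$1\le\dim\Sigma\le m-1$. For a metric $g$ on $M$ and an embedding
$\iota:\Sigma\to M$, consider the following property: for every non-empty open
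$\Gamma\subset\Sigma$, the Dirichlet spectral data on $\iota(\Gamma)$ determine
$(M,g)$.
\begin{itemize}
\item[(i)] For every $g$, this property holds for a residual set of embeddings $\iota$.
\item[(ii)] For every $\iota$, it holds for a residual set of metrics $g$.
\end{itemize}
\end{thm}

The second result involves no genericity and extends the theorem on open sets. A
smooth function is \emph{flat} at a point if its Taylor series there is zero.

\begin{thm}\label{thm2}
\begin{itemize}
\item[(i)] Let $(M,g)$ and $(\tM,\tg)$ have the same eigenvalues. Assume that, in
some coordinates centred at $p\in M$ and $\tp\in\tM$, the functions $\phi_j$ and
$\tphi_j$ have the same Taylor series for every $j$. Then the manifolds are isometric.
\item[(ii)] Assume that every smooth function on $M$ which vanishes on $E$ is flat
at some point. Then the Dirichlet spectral data on $E$ determine $(M,g)$. This
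applies whenever $E$ cannot be covered by finitely many smooth embedded
hypersurfaces, not necessarily closed or connected.
\end{itemize}
\end{thm}

Part (ii) covers all sets of Hausdorff dimension greater than $m-1$. It also covers
any sequence $x_k\to0$ in a chart for which the directions $x_k/|x_k|$ are dense in
the sphere.

One would like to remove the genericity from Theorem \ref{thm1}, at least for
closed separating hypersurfaces. This is impossible, whatever the number of
components.

\begin{thm}\label{thm3}
Let $m\ge2$ and $n\ge1$. There are a closed connected $m$-dimensional manifold $M$,
non-isometric real-analytic metrics $g,\tg$ on $M$, and a closed real-analytic
hypersurface $\Sigma\subset M$ with $n$ components, such that \eqref{same} holds
with $E=\Sigma$ and $\kappa=\mathrm{id}$. Moreover,
\begin{itemize}
\item[(i)] if $m\ge3$, then each component of $\Sigma$ separates $M$;
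\item[(ii)] if $m=2$, then $M$ is a torus and $\Sigma$ cuts it into $n$ annuli.
\end{itemize}
\end{thm}

The case $m\ge3$, $n=1$ answers the second question of \cite{KrKL} in the negative.
In the cases $m\ge3$, $n=2$ and $m=2$, $n=4$, the hypersurface bounds two regions
with disjoint closures. Hence the condition on \eqref{five} cannot be dropped in
any dimension $m\ge2$. The case of one separating curve on a surface remains open,
see Remark \ref{open}.

The nearest non-uniqueness result we know is due to Ylinen \cite{Yl}. It concerns a
different problem, with sources and receivers on disjoint open sets, and uses warped
products and transfer matrices of binary words. Our examples also come from a
one-dimensional identity after separation of variables. The identity is the
classical reciprocity for Hill's equation, and we combine it with a trace argument
in the manner of \cite{Sun}.

Section \ref{sec_aux} gives criteria for the operator $\tphi_j\mapsto\phi_j$ to come
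from an isometry. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in
Sections \ref{sec_generic}, \ref{sec_point} and \ref{sec_counter}, respectively.
Section \ref{sec_rem} treats heat kernel data and lists what we have not settled.

\section{Auxiliary results}\label{sec_aux}

The arguments of this section are a version of the boundary control method. The use
of distance functions as multiplication operators goes back to Belishev, see
\cite{BD}. For isometries obtained from intertwining operators, compare \cite{ABE}.

\subsection{Unique continuation}
All functions are real-valued. We write $L=-\Delta_g$, $d$ for the distance,
$B(p,r)$ for open balls, and
\[
u^f(t)=\cos(t\sqrt L)f .
\]
Objects on $\tM$ carry a tilde. By finite speed of propagation, if $f=0$ on
$B(p,r)$, then $u^f(t)=0$ on $B(p,r-|t|)$. We use two known theorems on smooth
solutions $u$ of $(\p_t^2+L)u=0$ in $\R\times M$.
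\begin{itemize}
\item[(T)] (Tataru \cite{Tat}, see also \cite{KKL}.) If $\omega\subset M$ is open and
$u=0$ on $(-T,T)\times\omega$, then $u(0,x)=0$ whenever $d(x,\omega)<T$.
\item[(L)] (Lebeau \cite{Leb}, see also \cite{Ves}.) If $u(t,\cdot)$ is flat at $p$
for all $t$ in an open interval $I$, then $u=0$ in a neighbourhood of $I\times\{p\}$.
\end{itemize}

\begin{lem}\label{lem_uc}
A function $f\in C^\infty(M)$ vanishes on $B(p,r)$ if and only if $u^f(t)$ is flat at
$p$ for all $|t|<r$.
\end{lem}

\begin{proof}
Necessity follows from finite speed of propagation. Conversely, let $T<r$. By (L),
$u^f=0$ on $(-T,T)\times\omega$ for some neighbourhood $\omega$ of $p$. By (T), $f=0$
on $B(p,T)$.
\end{proof}

\subsection{The intertwining operator}
Assume that $\la_j=\widetilde\la_j$ for all $j$ and that the constants $\phi_1$ and
$\tphi_1$ are equal. Both assumptions hold under \eqref{same}. By Weyl's law,
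$\dim\tM=m$. Define a unitary operator
\[
U:L^2(\tM)\to L^2(M),\qquad U\tphi_j=\phi_j .
\]
Then $U\widetilde L=LU$ and $U1=1$. Also, $U$ is an isomorphism of $H^s(\tM)$ onto
$H^s(M)$ for every real $s$, and hence of $C^\infty(\tM)$ onto $C^\infty(M)$.
Eigenfunction expansions of smooth functions converge in $C^\infty$, so \eqref{same}
gives
\begin{equation}\label{trace}
(Uf)|_E=f\circ\kappa,\qquad f\in C^\infty(\tM).
\end{equation}
In particular, $\kappa$ is continuous. Our aim is to prove that $Uf=f\circ F$ for an
isometry $F$. Then $F|_E=\kappa$ by \eqref{trace}.

We say that $p\in M$ is \emph{linked} to $\tp\in\tM$ if $Uf$ is flat at $p$ for every
$f\in C^\infty(\tM)$ that vanishes near $\tp$. The next lemma makes this one-sided
condition symmetric. This is why no hypothesis on $\tM$ will be needed.

\begin{lem}\label{lem_balls}
Let $p$ be linked to $\tp$. If $\chi$ is continuous on $[0,\infty)$, or is the
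indicator function of an interval $[0,r)$, then
\begin{equation}\label{mult}
U\big(\chi(\widetilde d(\cdot,\tp))f\big)=\chi(d(\cdot,p))\,Uf,\qquad f\in L^2(\tM).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal D_k(p)$ be the space of distributions in $H^{-k}(M)$ supported at $p$.
It is spanned by the derivatives of $\delta_p$ of order less than $k-m/2$. Its
dimension is therefore finite and depends only on $k$ and $m$. If
$w\in\mathcal D_k(p)$ and $f$ vanishes near $\tp$, then
$\langle U^{-1}w,f\rangle=\langle w,Uf\rangle=0$. Thus $U^{-1}$ maps $\mathcal D_k(p)$
injectively into $\mathcal D_k(\tp)$, and hence onto it. Consequently, a smooth $f$ is
flat at $\tp$ if and only if $Uf$ is flat at $p$.

Since $U\widetilde u^f(t)=u^{Uf}(t)$, Lemma \ref{lem_uc} now gives, for smooth $f$,
\begin{equation}\label{iff}
f=0\ \text{on }\widetilde B(\tp,r)\quad\Longleftrightarrow\quad Uf=0\ \text{on }B(p,r).
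\end{equation}
Let $f\in L^2(\tM)$ vanish on $\widetilde B(\tp,r)$, and let $\theta_\e$ be an even
mollifier supported in $(-\e,\e)$. Then
$f_\e=\int\theta_\e(t)\widetilde u^f(t)\,dt$ is smooth, vanishes on
$\widetilde B(\tp,r-\e)$, and tends to $f$ in $L^2$. Hence $Uf=0$ on $B(p,r)$. The
same argument applies to $U^{-1}$, so \eqref{iff} holds in $L^2$. As $U$ is unitary,
this is \eqref{mult} for the indicator of $[0,r)$. Uniform approximation by step
functions gives \eqref{mult} for continuous $\chi$.
\end{proof}

\subsection{From multiplicativity to an isometry}
For $f,h\in C^\infty(\tM)$ put
\[
Q(f,h)=U(fh)-Uf\,Uh\in C^\infty(M).
\]

\begin{lem}\label{lem_flat}
If all $Q(f,h)$ are flat at $p$, then there is $\tp\in\tM$ such that $p$ is linked to
$\tp$ and $Uf(p)=f(\tp)$ for all smooth $f$.
\end{lem}

\begin{proof}
The map $f\mapsto Uf(p)$ is a unital algebra homomorphism $C^\infty(\tM)\to\R$. The
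functions in its kernel have a common zero $\tp$, since otherwise a finite sum of
their squares would be invertible. Hence $Uf(p)=f(\tp)$. If $f$ vanishes near $\tp$,
choose $h$ with $h(\tp)=1$ and $fh=0$. Then $Uf\,Uh=-Q(f,h)$ is flat at $p$ and
$Uh(p)=1$. So $Uf$ is flat at $p$.
\end{proof}

\begin{lem}\label{lem_sep}
Let $\mathcal P\subset M$ be a set of linked points and let $O\subset M$ be open.
Assume that for all $x\in O$ and $x'\in M\setminus\{x\}$ there is $p\in\mathcal P$
with $d(x,p)\ne d(x',p)$. Then all $Q(f,h)$ vanish on $O$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the unital algebra generated by the functions $d(\cdot,p)$,
$p\in\mathcal P$. By \eqref{mult}, for each $a\in\mathcal A$ there is
$\widetilde a\in C(\tM)$ with $U(\widetilde af)=aUf$ for all $f$. In particular,
$U\widetilde a=a$. In terms of $L^2$ inner products,
\[
(a,U(fh))=(\widetilde a,fh)=(\widetilde af,h)=(aUf,Uh).
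\]
Thus $Q(f,h)$ is orthogonal to $\mathcal A$. By the Stone--Weierstrass theorem, the
uniform closure of $\mathcal A$ consists of the continuous functions that agree at
any two points not separated by $\mathcal A$. It therefore contains all continuous
functions supported in $O$.
\end{proof}

\begin{prop}\label{prop_open}
If all $Q(f,h)$ vanish on a fixed non-empty open set $O$, then $Uf=f\circ F$ for an
isometry $F:M\to\tM$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_flat}, all points of $O$ are linked. The distances to these points
separate the points of $M$. Indeed, let $d(x,\cdot)=d(x',\cdot)$ on $O$. Take
$p\in O\setminus\{x\}$ and an interior point $p'\in O$ of a shortest geodesic from $p$
to $x$. Then $d(p,x')=d(p,p')+d(p',x')$. So this geodesic up to $p'$, followed by a
shortest path from $p'$ to $x'$, is again a geodesic. The two geodesics have the same
initial segment and the same length, whence $x'=x$.

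By Lemma \ref{lem_sep}, all $Q(f,h)$ vanish on $M$, so
$U:C^\infty(\tM)\to C^\infty(M)$ is an algebra isomorphism. Applying Lemma
\ref{lem_flat} to $U$ and to $U^{-1}$, we get $Uf=f\circ F$ with a diffeomorphism $F$.
Comparing principal symbols in $U\widetilde L=LU$ gives $F^*\tg=g$.
\end{proof}

\section{Inverse problem with data on a generic submanifold. Theorem \ref{thm1}}
\label{sec_generic}

The main step is to show that a wave which vanishes on a generic submanifold for a
short time must vanish there to infinite order. The reason is that such a wave is
approximated on the submanifold, with error $O(k^{-\infty})$, by a function from a
space of dimension $O(k^m)$. A generic submanifold cannot be so close to the zero sets
of so few functions. The idea is related to the entropy argument of Mandache
\cite{Man}.

\subsection{The exceptional sets}
Fix Sobolev norms on $M$ that do not depend on $g$. Fix a finite set $\mathcal X$ of
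vector fields which spans every tangent space and satisfies $\mathcal X=-\mathcal X$.
A \emph{word} of length $N\ge0$ is a product of $N$ elements of $\mathcal X$. Fix also
a countable family $\mathcal B$ of closed coordinate balls in $\Sigma$ such that every
non-empty open set contains one of them. A function \emph{vanishes to order $N$} on a
set if its derivatives of order at most $N$ vanish there.

Let $P$ be a word of length $N$, and let $X\in\mathcal X$, $B\in\mathcal B$ and
$n\in\mathbb N$. Put $s=N+m+4$, so that $H^{s-1}(M)\subset C^{N+2}(M)$. Denote by
$Z_n=Z_n(P,X,B)$ the set of pairs $(g,\iota)$ for which there is $f\in H^s(M)$ with
\begin{equation}\label{Z}
\begin{gathered}
\|f\|_{H^s}\le n,\qquad XPf\ge 1/n\ \text{ on }\iota(B),\\
u^f(t)\ \text{vanishes to order $N$ on $\iota(B)$ for }|t|\le1/n .
\end{gathered}
\end{equation}
Here the wave $u^f$ is taken with respect to $g$. There are countably many such sets.

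\begin{lem}\label{lem_U}
Assume that $(g,\iota)$ lies in none of the sets $Z_n(P,X,B)$. Let
$\Gamma\subset\Sigma$ be open, $\e>0$ and $f\in C^\infty(M)$. If $u^f=0$ on
$(-\e,\e)\times\iota(\Gamma)$, then $f$ is flat at each point of $\iota(\Gamma)$.
\end{lem}

\begin{proof}
Otherwise there is a largest $N\ge0$ such that $u^f(t)$ vanishes to order $N$ on
$\iota(\Gamma)$ for all $|t|<\e$. Then there are $t_0\in(-\e,\e)$, a word $P$ of
length $N$ and $X\in\mathcal X$ such that $f_0=u^f(t_0)$ satisfies $XPf_0>0$ at a
point of $\iota(\Gamma)$. This inequality holds on $\iota(B)$ for some
$B\in\mathcal B$ with $B\subset\Gamma$. Since $2u^{f_0}(t)=u^f(t_0+t)+u^f(t_0-t)$, the
function $f_0$ satisfies \eqref{Z} for large $n$, a contradiction.
\end{proof}

\begin{lem}\label{lem_closed}
Each set $Z_n$ is closed.
\end{lem}

\begin{proof}
Let $(g_i,\iota_i)\in Z_n$ converge to $(g,\iota)$. Let $f_i$ be as in \eqref{Z}, with
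waves $u_i$. By energy estimates, which are uniform in $i$, the $u_i$ are bounded in
$C([-1,1];H^s)\cap C^1([-1,1];H^{s-1})$. By the Rellich and Arzel\`a--Ascoli theorems,
a subsequence converges in $C([-1,1];H^{s-1})$, and hence in $C([-1,1];C^{N+2})$. The
limit $u$ is even in $t$ and solves the wave equation for $g$. So $u=u^f$ with
$f=u(0)$. The norm bound in \eqref{Z} passes to the limit by weak lower
semicontinuity, and the other two conditions by uniform convergence.
\end{proof}

\subsection{A perturbation result}

\begin{lem}\label{lem_pert}
Given $(g,\iota)$ and $Z_n$, there are diffeomorphisms $\psi_k$ of $M$, tending to the
identity in $C^\infty$, such that $(g,\psi_k\circ\iota)\notin Z_n$ for large $k$.
\end{lem}

\begin{proof}
All estimates below are uniform in $f$ with $\|f\|_{H^s}\le n$. Choose an even
$\chi\in C_0^\infty(-1,1)$ with $\chi(0)=1$. Write
$\chi(\tau)=\int\theta(t)\cos(t\tau)\,dt$ with a Schwartz function $\theta$, and put
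\[
f_k=\chi(\sqrt L/k)f=\int_\R k\theta(kt)\,u^f(t)\,dt .
\]
Then $f_k$ lies in $W_k=\operatorname{span}\{\phi_j:\la_j\le k^2\}$, and
$\dim W_k\le Ck^m$ by Weyl's law. From $|\chi(\tau/k)-1|\le C|\tau|/k$ we get
\begin{equation}\label{approx}
\|f_k-f\|_{C^{N+2}}\le C\|f_k-f\|_{H^{s-1}}\le C/k .
\end{equation}
Moreover, $u^f(t)$ is bounded in $C^N$ uniformly in $t\in\R$. Hence, if
$Pu^f(t)(x)=0$ for $|t|\le1/n$, then
\begin{equation}\label{small}
|Pf_k(x)|\le\eta_k:=C\int_{|t|>k/n}|\theta(t)|\,dt .
\end{equation}
Put $\delta_k=\sqrt{\eta_k}+e^{-k}$. Then $\delta_k=O(k^{-l})$ for every $l$, and
$\eta_k=o(\delta_k)$.

Fix a smooth arc in $\iota(B)$ that lies in one chart of $M$. Let $J=\dim W_k+1$, and
choose points $z_1,\dots,z_J$ on the arc with mutual distances at least $c/J$, where
$c>0$ does not depend on $k$. As $J>\dim W_k$, there are numbers $c_i$, not all zero,
such that
\begin{equation}\label{relation}
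\sum_{i=1}^Jc_i\,Pw(z_i)=0\qquad\text{for all }w\in W_k .
\end{equation}
Choose signs $\sigma_i=\pm1$ with $c_i=\sigma_i|c_i|$. A sum of rescaled bump
functions with disjoint supports gives $b_k\in C^\infty(M)$ with
\[
b_k(z_i)=\sigma_i\delta_k,\qquad \|b_k\|_{C^l}\le C_l\,\delta_kJ^l\to0
\quad\text{for every }l .
\]
Let $\Phi_t$ be the flow of $X$ and put $\psi_k(x)=\Phi_{b_k(x)}(x)$. Then $\psi_k$
tends to the identity in $C^\infty$, and is a diffeomorphism for large $k$.

Suppose that $(g,\psi_k\circ\iota)\in Z_n$, with $f$ as in \eqref{Z}. The points
$z_i'=\Phi_{\sigma_i\delta_k}(z_i)$ lie in $\psi_k(\iota(B))$. By \eqref{approx} and
\eqref{small}, for large $k$,
\[
|Pf_k(z_i')|\le\eta_k,\qquad XPf_k(z_i')\ge\frac1{2n}.
\]
Taylor's formula along the flow, from $z_i'$ back to $z_i$, gives
\[
\sigma_iPf_k(z_i)=\sigma_iPf_k(z_i')-\delta_kXPf_k(z_i')+O(\delta_k^2)
\le\eta_k-\frac{\delta_k}{2n}+C\delta_k^2 .
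\]
For large $k$ the right-hand side is negative. This contradicts \eqref{relation} with
$w=f_k$.
\end{proof}

\begin{lem}\label{lem_slices}
For fixed $g$ the set $\{\iota:(g,\iota)\in Z_n\}$ is nowhere dense. For fixed $\iota$
the set $\{g:(g,\iota)\in Z_n\}$ is nowhere dense.
\end{lem}

\begin{proof}
Both sets are closed by Lemma \ref{lem_closed}. The first has empty interior by Lemma
\ref{lem_pert}. For the second, take any $g$, apply Lemma \ref{lem_pert} to $Z_{2n}$,
and put $g_k=\psi_k^*g$. Then $g_k\to g$. Suppose that $(g_k,\iota)\in Z_n$, with $f$
as in \eqref{Z}, and let $f'=f\circ\psi_k^{-1}$. As $\psi_k$ is an isometry from $g_k$
to $g$, the $g$-wave of $f'$ vanishes to order $N$ on $\psi_k(\iota(B))$ for
$|t|\le1/n$. For $k$ large, independently of $f$, we also have $\|f'\|_{H^s}\le2n$ and
$XPf'\ge1/(2n)$ on $\psi_k(\iota(B))$. Thus $(g,\psi_k\circ\iota)\in Z_{2n}$, which is
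false. So $(g_k,\iota)\notin Z_n$ for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We need a second family of exceptional sets. Fix a countable dense set
$D\subset\Sigma$. For distinct $y_0,\dots,y_m\in D$, let $Z'(y_0,\dots,y_m)$ be the
set of pairs $(g,\iota)$ such that
\[
\iota(y_i)=\exp_{\iota(y_0)}v_i,\qquad |v_i|_g\le1,\qquad i=1,\dots,m,
\]
for some linearly dependent vectors $v_1,\dots,v_m$. This set is closed, by
compactness. For fixed $g$ and $p_0=\iota(y_0)$, the linearly dependent $m$-tuples form
a null set in $(T_{p_0}M)^m$, so their images under the exponential map form a null set
in $M^m$. A diffeomorphism $\psi$ that fixes $p_0$ and is arbitrarily close to the
identity moves $(\iota(y_1),\dots,\iota(y_m))$ off this null set. Then neither
$(g,\psi\circ\iota)$ nor $(\psi^*g,\iota)$ lies in $Z'$. Hence Lemma \ref{lem_slices}
holds for $Z'$ too.

It remains to show that a pair $(g,\iota)$ outside all the sets $Z_n$ and $Z'$ has the
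property in the theorem. Assume \eqref{same} with $E=\iota(\Gamma)$.

Each $p=\iota(y)$, $y\in\Gamma$, is linked to $\kappa(p)$. Indeed, let
$f\in C^\infty(\tM)$ vanish near $\kappa(p)$. By finite speed of propagation and the
continuity of $\kappa$, we have $\widetilde u^f=0$ on
$(-\e,\e)\times\kappa(\iota(\Gamma'))$ for some $\e>0$ and some neighbourhood
$\Gamma'\subset\Gamma$ of $y$. By \eqref{trace}, $u^{Uf}=0$ on
$(-\e,\e)\times\iota(\Gamma')$. By Lemma \ref{lem_U}, $Uf$ is flat at $p$.

Choose distinct $y_0,\dots,y_m\in D\cap\Gamma$ so close together that the distances
from $p_i=\iota(y_i)$ to $p_0$ are less than $1$ and less than the injectivity radius.
The vectors $v_i=\exp_{p_0}^{-1}p_i$, $1\le i\le m$, are then linearly independent.
The functions $d(\cdot,p_i)$, $1\le i\le m$, are smooth near $p_0$, with gradients
$-v_i/|v_i|$ at $p_0$. So they are coordinates on a small ball $O=B(p_0,r)$. If
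$x\in O$ and $x'\in M$ have the same distances to $p_0,\dots,p_m$, then $x'\in O$, and
hence $x'=x$. Lemma \ref{lem_sep} and Proposition \ref{prop_open} complete the proof.
\qed

\section{Inverse problem with data at one point. Theorem \ref{thm2}}\label{sec_point}

In this section we show that the open set in Proposition \ref{prop_open} can be
replaced by infinite order vanishing at a single point.

\begin{prop}\label{prop_point}
If all $Q(f,h)$ are flat at a fixed point $p$, then $Uf=f\circ F$ for an isometry
$F:M\to\tM$.
\end{prop}

\begin{proof}
Let $\tp$ be given by Lemma \ref{lem_flat}. Take $R>0$ less than both injectivity
radii. Using normal coordinates, identify $B(p,R)$ and $\widetilde B(\tp,R)$ with the
ball $\B=\{|x|<R\}\subset\R^m$. Write $dV_g=\omega^2dx$ and
$dV_{\tg}=\widetilde\omega^2dx$, where $\omega,\widetilde\omega>0$ and
$\omega(0)=\widetilde\omega(0)=1$. By Lemma \ref{lem_balls}, $Uf|_\B$ depends only on
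$f|_\B$, and
\[
Af=\omega\,U(\widetilde\omega^{-1}f)
\]
defines a unitary operator on $L^2(\B,dx)$ which commutes with multiplication by
$|x|^2$. It maps $C^\infty(\overline\B)$ into itself, because such functions extend
smoothly to $\tM$.

Choose a smooth $\chi$ that equals $r^2/2$ for $r\le R$ and becomes constant before
either injectivity radius is reached. The functions $a=\chi(d(\cdot,p))$ and
$\widetilde a=\chi(\widetilde d(\cdot,\tp))$ are smooth, and \eqref{mult} gives
$U[\Delta_{\tg},\widetilde a]=[\Delta_g,a]U$. By the Gauss lemma,
$\nabla a=x\cdot\p_x$ on $\B$. Therefore
$\Delta_ga=m+2x\cdot\p_x\log\omega$ and
\[
[\Delta_g,a]=2\nabla a+\Delta_ga=\omega^{-1}(2x\cdot\p_x+m)\,\omega
\qquad\text{on }\B .
\]
The same formula holds on $\tM$. Thus $A$ commutes with $x\cdot\p_x$. The smooth
solutions of $x\cdot\p_xf=kf$ on $\B$ are the homogeneous polynomials of degree $k$,
so $A$ preserves this space for each $k$. In particular, $A1$ is constant, and $A1=1$
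because $Uf(p)=f(\tp)$.

For polynomials $q_1,q_2$ we have on $\B$, after any smooth extension of the arguments
of $Q$,
\[
Q(\widetilde\omega^{-1}q_1,\widetilde\omega^{-1}q_2)
-Q(\widetilde\omega^{-1},\widetilde\omega^{-1}q_1q_2)
=\omega^{-2}\big(A(q_1q_2)-Aq_1\,Aq_2\big).
\]
The polynomial in brackets is flat at $0$, so it is zero. Hence $Aq=q\circ T$ for all
polynomials $q$, where $T=(Ax_1,\dots,Ax_m)$ is a linear map. Since
$A|x|^2=|x|^2A1=|x|^2$, the map $T$ is orthogonal. By density, $Af=f\circ T$ for all
$f\in L^2(\B)$. From $U1=1$ we get $\omega=A\widetilde\omega=\widetilde\omega\circ T$.
Consequently $Uf=\omega^{-1}A(\widetilde\omega f)=f\circ T$ on $\B$. So all $Q(f,h)$
vanish on $\B$, and Proposition \ref{prop_open} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) We have $\phi_1=\tphi_1$, so Section \ref{sec_aux} applies. For every smooth $f$,
the functions $f$ and $Uf$ have the same Taylor series in the given coordinates. Hence
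all $Q(f,h)$ are flat at $p$, and we apply Proposition \ref{prop_point}.

(ii) There is one point $p$ at which all smooth functions vanishing on $E$ are flat.
Otherwise, for each $p$ some $f_p$ vanishes on $E$ and is not flat at $p$, hence not at
nearby points either. By compactness, a finite sum of the squares $f_p^2$ would vanish
on $E$ and be nowhere flat. By \eqref{trace}, all $Q(f,h)$ vanish on $E$. So they are
flat at $p$, and Proposition \ref{prop_point} applies again.

The last assertion follows from a standard observation, cf. \cite{Bar}. If $f$ is
nowhere flat, then by compactness the orders of its zeros are bounded by some $N$. Its
zero set is then covered by the finitely many embedded hypersurfaces
$\{Pf=0,\ d(Pf)\ne0\}$, where $P$ runs over the words of length less than $N$.
\end{proof}

\section{Non-uniqueness for data on a hypersurface. Theorem \ref{thm3}}
\label{sec_counter}

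We take a periodic metric for which the variables separate, and reflect one variable.
The reflection is invisible on the integer level sets of that variable. We then pass
to a quotient on which the reflection is not defined.

\subsection{The manifolds}
Let $m_0\in\{2,3\}$. Write points of $\R^{m_0}$ as $(r,z)$, with $z=y$ if $m_0=2$ and
$z=(x,y)$ if $m_0=3$. Let $\e>0$ be small, and put
\[
\alpha(t)=\cos2\pi t+\sin4\pi t,\qquad \beta(t)=\sin2\pi t+\sin4\pi t .
\]
Comparing the two harmonics, one sees that
\begin{equation}\label{noreflection}
\text{neither $\alpha''$ nor $\beta''$ is invariant under any reflection }t\mapsto c-t .
\end{equation}
For $m_0=2$ we use the Liouville metric
\[
g_\e=w\,(dr^2+dy^2),\qquad w=1+\e\alpha(r)+2\e\alpha(y).
\]
For $m_0=3$ we put
\[
a_1=1+\e\alpha(x),\quad a_2=1+\e\alpha(y),\quad b=\e\beta(r),
\]
\[
p=a_1+b,\quad q=a_2-b,\quad s=a_1+a_2,
\]
and use the metric
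\[
g_\e=pq\,dr^2+ps\,dx^2+qs\,dy^2 .
\]
This is a St\"ackel metric of Levi-Civita type. Separation of variables for such
metrics is classical, see e.g. \cite{MT}, and we verify below what we need. In both
cases, let
\[
\rho(r,z)=(-r,z),\qquad \tg_\e=\rho^*g_\e .
\]
Both metrics are invariant under $\Z^{m_0}$. For $m_0=3$, both are also invariant under
$\sigma(r,x,y)=(-r,y,x)$. Indeed, $\beta$ is odd, so $\sigma$ interchanges $p$ and $q$,
and $\sigma$ commutes with $\rho$.

For $m_0=2$, let
\[
G=\Lambda=\Z(n,1)+\Z(0,3).
\]
For $m_0=3$, let
\begin{gather*}
\Lambda=\Z(2n,1,-1)+\Z(0,1,1)+\Z(0,3,-3),\\
\gamma(r,x,y)=(-1-r,\,y,\,x+1),\qquad G=\Lambda\cup\Lambda\gamma .
\end{gather*}
The linear part $\sigma$ of $\gamma$ preserves $\Lambda$, and $\gamma^2$ is the
translation by $(0,1,1)$. So $G$ is a group. It acts freely, because each element of
$\Lambda\gamma$ changes $x+y$ by an odd integer. In both cases
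\begin{equation}\label{skew}
\rho\Lambda\ne\Lambda .
\end{equation}
Indeed, the sum of the first generator and its image under $\rho$ is $(0,2)$ or
$(0,2,-2)$, which is not in $\Lambda$.

Let $M=\R^{m_0}/G$, with the metrics $g_\e$ and $\tg_\e$, and let $\Sigma$ be the image
of the $G$-invariant set $\{r\in\Z\}$. For $m_0=2$, the set $\Sigma$ consists of $n$
circles, which cut the torus $M$ into $n$ annuli. For $m_0=3$, the group $G$ acts on
$r$ by $r\mapsto r+2nk$ and $r\mapsto-1-r+2nk$, $k\in\Z$. So $r$ induces a continuous
map of $M$ onto $[-\frac12,n-\frac12]$. The set $\Sigma$ consists of its level sets at
$0,\dots,n-1$. Each of them is a connected embedded torus which separates $M$.

For $m>3$ we multiply $M$ and $\Sigma$, constructed with $m_0=3$, by the flat torus
$\R^{m-3}/\Z^{m-3}$. This preserves equality of the Dirichlet spectral data, since
products of eigenfunctions form an eigenbasis.

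\subsection{Separation of variables}
Let $\ell=6n$. Then $\ell\Z^{m_0}$ is contained in $\Lambda$ and is normal in $G$.
Thus $M=\T/\overline G$, where
\[
\T=(\R/\ell\Z)\times Y,\qquad Y=\R^{m_0-1}/\ell\Z^{m_0-1},
\]
and the finite group $\overline G=G/\ell\Z^{m_0}$ acts freely. The map $\rho$ is well
defined on $\T$. Let $L$ be the positive Laplacian of $(\T,g_\e)$.

\begin{lem}\label{lem_stackel}
There are a smooth positive measure $\mu$ on $Y$ and a function $w>0$ on $\T$ such that
$dV=w\,dr\,d\mu$ and, for every real $\la$,
\[
w(L-\la)=-\p_r^2+T_\la(r).
\]
Here $T_\la(r)$, $r\in\R$, are mutually commuting elliptic operators on $Y$. They are
symmetric in $L^2(Y,\mu)$, are $1$-periodic in $r$, and commute with the integer
translations of $Y$.
\end{lem}

\begin{proof}
For $m_0=2$ take $d\mu=dy$ and $T_\la(r)=-\p_y^2-\la w$. Any two of these operators
differ by a constant.

For $m_0=3$ take $d\mu=s\,dx\,dy$ and $w=pq$. Since $s$, $q$, $p$ are independent of
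$r$, $x$, $y$, respectively,
\[
L=-(pqs)^{-1}\big(s\p_r^2+q\p_x^2+p\p_y^2\big).
\]
Put $D_1=-\p_x^2-\la a_1^2$, $D_2=-\p_y^2-\la a_2^2$ and
\[
S_0=s^{-1}(a_2D_1+a_1D_2),\qquad S_1=s^{-1}(D_2-D_1).
\]
These operators are symmetric with respect to $\mu$. The identity
$qa_1^2+pa_2^2=s(pq+b^2)$ gives
\[
T_\la(r)=-s^{-1}(q\p_x^2+p\p_y^2)-\la pq=S_0+b(r)S_1+\la b(r)^2 .
\]
It remains to see that $S_0$ and $S_1$ commute. We have $S_0=D_1+a_1S_1=D_2-a_2S_1$.
Also, $D_1$ commutes with $D_2$ and $a_2$, and $D_2$ commutes with $a_1$. Hence
\[
sS_1S_0=D_2(D_1+a_1S_1)-D_1(D_2-a_2S_1)=(a_1D_2+a_2D_1)S_1=sS_0S_1 .\qedhere
\]
\end{proof}

Fix $\la$. The eigenspaces of $T_\la(0)$ are finite-dimensional and invariant under all
$T_\la(r)$. So $L^2(Y,\mu)$ is the orthogonal sum of finite-dimensional maximal joint
eigenspaces $Y_\nu\subset C^\infty(Y)$. On $Y_\nu$, the operator $T_\la(r)$ is
multiplication by a number $t_\nu(r)$, which is a smooth $1$-periodic function of $r$.
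Each $Y_\nu$ is invariant under the integer translations of $Y$.

\subsection{Equality of the Dirichlet spectral data}
Let $\mathcal E_\la$ be an eigenspace of $L$ on $\T$, and let $\Pi_\la$ be the kernel of
the orthogonal projector onto it.

\begin{lem}\label{lem_recip}
\begin{itemize}
\item[(a)] $\Pi_\la(\rho\xi,\rho\xi')=\Pi_\la(\xi,\xi')$ for all
$\xi,\xi'\in\{r\in\Z\}$.
\item[(b)] For $h\in\overline G$, the isometries $h$ and $\rho h\rho$ have the same
trace on $\mathcal E_\la$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $j\in\Z$ and $e\in L^2(Y,\mu)$ define
\[
\delta_{j,e}(v)=\int_Yv(j,\cdot)\,e\,d\mu .
\]
Then $\delta_{j,e}\in H^{-1}(\T)$ depends continuously on $e$. With the eigenvalues and
eigenfunctions of $(\T,g_\e)$, put
\[
R_{j,k}(\la)=\delta_{j,e}\big((L-\la)^{-1}\delta_{k,e'}\big)
=\sum_i\frac{\delta_{j,e}(\phi_i)\,\delta_{k,e'}(\phi_i)}{\la_i-\la}.
\]
The series converges absolutely and locally uniformly off the spectrum, so $R_{j,k}$ is
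meromorphic.

Fix $\la<0$. Testing $L-\la$ on functions $v(r)e(z)$ with $e\in Y_\nu$ shows that
$-\p_r^2+t_\nu$ is positive definite on $\R/\ell\Z$. Let $\mathsf G_\nu(r,r')$ be its
Green function. If $e'\in Y_\nu$, then by Lemma \ref{lem_stackel} the function
$(L-\la)^{-1}\delta_{k,e'}$ equals $\mathsf G_\nu(r,k)e'(z)$. Denoting by $e_\nu,e'_\nu$
the components of $e,e'$ in $Y_\nu$, we obtain in general
\[
R_{j,k}(\la)=\sum_\nu\mathsf G_\nu(j,k)\,(e_\nu,e'_\nu)_{L^2(Y,\mu)} .
\]
The Green function is symmetric, and is invariant under integer shifts because $t_\nu$
is $1$-periodic. A shift by $-j-k$ gives
\[
\mathsf G_\nu(j,k)=\mathsf G_\nu(k,j)=\mathsf G_\nu(-j,-k).
\]
Thus $R_{j,k}=R_{-j,-k}$ for $\la<0$, and hence identically. Comparing residues, with
$e$ and $e'$ arbitrary, proves (a).

(b) Now let $\la$ be the eigenvalue. By Lemma \ref{lem_stackel}, the component of an
eigenfunction in each $Y_\nu$ again belongs to $\mathcal E_\la$. So
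\[
\mathcal E_\la=\bigoplus_\nu K_\nu\otimes Y_\nu ,
\]
where $K_\nu$ is the space of real $\ell$-periodic solutions of $v''=t_\nu v$, and only
finitely many terms are non-zero. If $h$ is the translation by $(j,\zeta)$, it acts on
each term as a product $\tau_j\otimes\tau_\zeta$ of translation operators. Then
$\rho h\rho$ acts as $\tau_j^{-1}\otimes\tau_\zeta$. The operator $\tau_j$ is orthogonal
on $K_\nu\subset L^2(\R/\ell\Z)$, so it has the same trace as its inverse.

Otherwise $h(r,z)=(j-r,h'(z))$ with $j\in\Z$. Then $\rho h\rho(r,z)=(-j-r,h'(z))$, and
this map is conjugate to $h$ by the isometry $(r,z)\mapsto(r+j,z)$.
\end{proof}

\begin{lem}\label{lem_equal}
The manifolds $(M,g_\e)$ and $(M,\tg_\e)$ satisfy \eqref{same} with $E=\Sigma$ and
$\kappa=\mathrm{id}$.
\end{lem}

\begin{proof}
The eigenspace of $(\T,\tg_\e)$ for $\la$ is $\rho^*\mathcal E_\la$. The trace of
$h\in\overline G$ on it is the trace of $\rho h\rho$ on $\mathcal E_\la$. The
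multiplicity of $\la$ on $M$ is the average over $\overline G$ of the traces. By Lemma
\ref{lem_recip}(b), it is the same for both metrics.

The kernels of the spectral projectors on $M$ are
\[
\Pi^M_\la(\xi,\xi')=\sum_{h\in\overline G}\Pi_\la(\xi,h\xi'),\qquad
\widetilde\Pi^M_\la(\xi,\xi')=\sum_{h\in\overline G}\Pi_\la(\rho\xi,\rho h\xi').
\]
By Lemma \ref{lem_recip}(a), they agree on $\Sigma\times\Sigma$. So the families
$\Pi^M_\la(\cdot,\xi)$ and $\widetilde\Pi^M_\la(\cdot,\xi)$, $\xi\in\Sigma$, have the
same inner products, and they lie in eigenspaces of equal dimension. Hence there is a
linear isometry $I$ between the eigenspaces which takes the first family to the second.
For $\xi\in\Sigma$,
\[
(I\phi)(\xi)=(I\phi,\widetilde\Pi^M_\la(\cdot,\xi))=(\phi,\Pi^M_\la(\cdot,\xi))=\phi(\xi).
\]
It remains to take $\tphi_j=I\phi_j$ in each eigenspace.
\end{proof}

\subsection{Absence of isometries. Proof of Theorem \ref{thm3}}
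Theorem \ref{thm3} follows from Lemma \ref{lem_equal} and the next lemma. Here $M$
includes the flat factor when $m>3$, and $\rho$ and $\sigma$ act trivially on the
additional variables.

\begin{lem}
For all sufficiently small $\e>0$, the manifolds $(M,g_\e)$ and $(M,\tg_\e)$ are not
isometric.
\end{lem}

\begin{proof}
Suppose that there are isometries $F_\e:(M,g_\e)\to(M,\tg_\e)$ for a sequence
$\e\to0$. Both metrics tend to the same flat metric $g_0$. An isometry is expressed
through its value and differential at one point by the exponential maps. Hence a
subsequence of $F_\e$ converges in $C^\infty$ to an isometry of $(M,g_0)$. Let $F$ be a
lift of this limit to $\R^m$. It is a Euclidean motion for $g_0$ which normalizes the
deck group. So its linear part preserves the lattice of translations in that group,
which is $\Lambda\times\Z^{m-m_0}$.

On $\R^m$ write $\operatorname{Ric}(g_\e)=\e\mathcal R+O(\e^2)$. Dividing
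$F_\e^*\operatorname{Ric}(\tg_\e)=\operatorname{Ric}(g_\e)$ by $\e$ and passing to the
limit, we see that the motion $F'=\rho\circ F$ preserves the tensor $\mathcal R$. We
claim that, on $\R^{m_0}\times\{0\}$, the linear part of $F'$ is the identity or, if
$m_0=3$, possibly $\sigma$. Since $\sigma\Lambda=\Lambda$, this implies
$\rho\Lambda=\Lambda$, which contradicts \eqref{skew}.

For $m_0=2$ the scalar curvature is $-w^{-1}(\p_r^2+\p_y^2)\log w$, so
\[
\tr\mathcal R=-\alpha''(r)-2\alpha''(y).
\]
A motion preserving this trigonometric polynomial permutes its frequencies and
preserves their lengths and amplitudes. So it has the form
$(r,y)\mapsto(\pm r+c_1,\pm y+c_2)$ and preserves each of the two terms. By
\eqref{noreflection}, both signs are plus.

For $m_0=3$ we have $g_0=dr^2+2dx^2+2dy^2$. Use the orthonormal frame $e_0=\p_r$,
$e_1=\p_x/\sqrt2$, $e_2=\p_y/\sqrt2$. In this frame $g_\e$ is diagonal, with entries
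$1+\e h_i+O(\e^2)$, where
\begin{gather*}
h_0=\alpha(x)+\alpha(y),\\
h_1=\beta(r)+\tfrac32\alpha(x)+\tfrac12\alpha(y),\qquad
h_2=-\beta(r)+\tfrac12\alpha(x)+\tfrac32\alpha(y).
\end{gather*}
The formula for the linearized Ricci tensor gives
$\mathcal R_{ii}=-\frac12\sum_{j\ne i}(e_j^2h_i+e_i^2h_j)$, and $\mathcal R$ vanishes in
the additional directions. Hence
\begin{gather*}
\tr\mathcal R=-\tfrac34\big(\alpha''(x)+\alpha''(y)\big),\\
\mathcal R_{11}-\mathcal R_{22}=-\beta''(r)-\tfrac14\big(\alpha''(x)-\alpha''(y)\big).
\end{gather*}
As before, the first formula and \eqref{noreflection} show that $F'$ either fixes or
interchanges the covectors $dx$ and $dy$. The map $\sigma$ preserves $\mathcal R$. After
composing with it, we may assume that $F'$ fixes $dx$ and $dy$. Then $F'$ preserves
$e_1$, $e_2$, $\alpha''(x)$ and $\alpha''(y)$. By the second formula it preserves
$\beta''(r)$, so it sends $dr$ to $\pm dr$. The sign is plus by \eqref{noreflection}.
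An orthogonal map fixing $dr$, $dx$ and $dy$ is the identity on $\R^3\times\{0\}$. This
proves the claim.
\end{proof}

\section{Some remarks on other data and open problems}\label{sec_rem}

\begin{rem}
In Theorem \ref{thm1} and Theorem \ref{thm2}(ii) it is enough to assume that the heat
kernels satisfy $H(t,x,x')=\widetilde H(t,\kappa(x),\kappa(x'))$ for $x,x'\in E$ and
$t>0$. Indeed, the on-diagonal asymptotics give $\dim\tM=m$, and the kernels of the
spectral projectors agree on $E\times E$. An eigenfunction of $M$ that vanishes on $E$
is flat at some point, by Lemma \ref{lem_U} or by hypothesis, and so is zero by Lemma
\ref{lem_uc}. Hence the functions $\Pi_\la(\cdot,x)$, $x\in E$, span the eigenspace.
Sending them to $\widetilde\Pi_\la(\cdot,\kappa(x))$ defines an isometric embedding
$W:L^2(M)\to L^2(\tM)$ that intertwines the Laplacians.

The operator $U=W^*$ satisfies \eqref{trace} and $U1=1$. The arguments that produced
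linked points $p,\tp$ do not use that $U$ is unitary, so they still apply. The dimension
count in Lemma \ref{lem_balls} then gives $W\mathcal D_k(p)=\mathcal D_k(\tp)$ for all
$k$. Therefore an eigenfunction in the kernel of $U$ is flat at $\tp$, and so is zero.
Thus $U$ is unitary, and \eqref{same} holds.
\end{rem}

\begin{rem}
The residual sets in Theorem \ref{thm1} are described by the absence of certain waves
and by a condition of general position, and not by auxiliary spectra. We do not claim
that they contain every configuration covered by \cite[Theorem 1.2]{KrKL}. We also do
not know whether a connected separating hypersurface determines the manifold whenever
the Dirichlet spectra of its two sides are disjoint.
\end{rem}

\begin{rem}\label{open}
For $m=2$, Theorem \ref{thm3} gives counterexamples with one non-separating circle and
with a separating pair of circles. We have neither proved nor disproved that the data
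on one separating circle always determine a surface. Theorem \ref{thm1} shows that they
do so generically.
\end{rem}

\end{document}
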